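\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\calH}{\mathcal H}
\newcommand{\calL}{\mathcal L}
\newcommand{\calO}{\mathcal O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
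\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{cons}[equation]{Construction}
\newtheorem{exm}[equation]{Example}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\title{On the Hasse principle for principal polarizations and Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the existence of a principal polarization satisfies the Hasse principle for abelian varieties of dimension $g$ over $\Q$ if and only if $g\leqslant 2$. We also prove that an abelian surface over $\Q$ which is a Jacobian over every completion is a Jacobian, and that this is false in dimension $3$ and in every large dimension. The counterexamples come from gluing quadratic twists of elliptic curves along torsion subgroups.
\end{abstract}

\maketitle

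\section{Introduction}

\subsection{Setup}

Throughout, $K$ is a number field with absolute Galois group $\Gal_K$ and completions $K_v$, archimedean ones included. A \emph{polarization} of an abelian variety $A$ over a field $k$ is a homomorphism $A\to A^\vee$ over $k$ that comes from an ample line bundle over $\overline{k}$. We say that $A$ \emph{is a Jacobian} if it is isomorphic over $k$, as an unpolarized abelian variety, to the Jacobian of a smooth, projective, geometrically connected curve over $k$.

We study two local--global questions for an abelian variety $A$ over $K$.
\begin{itemize}
\item If $A_{K_v}$ has a principal polarization for every $v$, does $A$ have one?
\item If $A_{K_v}$ is a Jacobian for every $v$, is $A$ a Jacobian?
\end{itemize}
If a principal polarization over $K$ is fixed in advance, and isomorphisms must respect it, then the second question has a positive answer by Serre's form of the Torelli theorem (Theorem~\ref{thm:serre}). The difficulty is that the polarization may change from place to place.

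Such questions have been answered for other structures on abelian varieties. Katz \cite{Katz} treated rational torsion up to isogeny, Sutherland \cite{Sut} isogenies of prime degree, and Fit\'e \cite{Fite} and Fit\'e--Perucca \cite{FP} quadratic and polyquadratic twists. Mazur \cite{Mazur} studied \emph{companions}, that is, varieties isomorphic over every completion. Obstructions to principal polarizations over number fields were found by Howe \cite{HoweIsog} and Silverberg--Zarhin \cite{SZ}, and Frei--Honigs--Voight \cite{FHV} exhibited surfaces with $A[\ell]\not\simeq A^\vee[\ell]$. To our knowledge, neither question above has been answered before, even for surfaces over $\Q$.

\subsection{Results}

Over $\Q$, both principles hold for surfaces and both fail for threefolds.

\begin{thm}\label{thm:main}
Let $K$ be a number field.
\begin{enumerate}
\item Suppose that $K$ contains no imaginary quadratic field, and let $A$ be an abelian surface over $K$. If $A_{K_v}$ has a principal polarization for a set of places $v$ of density one, then $A$ has a principal polarization. If $A_{K_v}$ is a Jacobian for a set of places of density one, then $A$ is a Jacobian.
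\item For every $g\geqslant 3$, there are infinitely many pairwise geometrically non-isogenous abelian varieties of dimension $g$ over $K$ that have a principal polarization over every $K_v$ but none over $K$.
\item There are infinitely many pairwise geometrically non-isogenous abelian threefolds over $K$ that are Jacobians over every $K_v$ but not over $K$.
\item For every sufficiently large $g$, there is a curve of genus $g$ over $K$ whose Jacobian has a companion with no principal polarization.
\end{enumerate}
\end{thm}

In particular, over $\Q$, and over any number field with a real place, the Hasse principle for principal polarizations holds in dimension $g$ if and only if $g\leqslant 2$. The threefolds in (b) and (c) are explicit: see Proposition~\ref{prop:nopp} and Example~\ref{exm:337}. They are glued from three elliptic curves that are pairwise non-isogenous over $K$, although at each place two of them become isogenous.

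The hypothesis on $K$ in (a) cannot be removed, and without it the obstruction can occur at arbitrarily large primes.

\begin{thm}\label{thm:cm}
Let $\ell\equiv 3\pmod 8$ be prime, and suppose that $K$ contains the Hilbert class field of $\Q(\sqrt{-2\ell})$. Then there is an abelian surface $A$ over $K$ that is a Jacobian over every $K_v$, such that every polarization of every surface $K$-isogenous to $A$ has degree divisible by $\ell^2$.
\end{thm}

For $\ell=3$ one may take $K=\Q(\sqrt2,\sqrt{-3})$. We can also ask the two questions up to isogeny. They then fail already for surfaces, over every number field.

\begin{thm}\label{thm:isog}
For every number field $K$ and every $g\geqslant 2$, there is an abelian variety of dimension $g$ over $K$ that is isogenous to a principally polarized variety over every $K_v$ but not over $K$. For $g=2$, it can be chosen to be isogenous to a Jacobian over every $K_v$.
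\end{thm}

\subsection{Application}

An abelian variety with a principal polarization at every place is a companion of its dual. In our examples the two are distinguished by their Mordell--Weil groups.

\begin{cor}\label{cor:torsion}
Over every number field $K$ there are infinitely many abelian threefolds $A$ such that $A_{K_v}\simeq A^\vee_{K_v}$ for every $v$, while
\[ A(K)[2]\simeq(\Z/2\Z)^4 \quad\text{and}\quad A^\vee(K)[2]\simeq(\Z/2\Z)^2. \]
\end{cor}

Thus torsion can fail to be self-dual, as in \cite{FHV}, for a reason that no completion detects.

\subsection{Contents}

Section~\ref{sec:cons} contains the gluing constructions, the positive result for surfaces, and the proof of Theorem~\ref{thm:main}. In section~\ref{sec:further} we prove Corollary~\ref{cor:torsion} and Theorems~\ref{thm:cm} and~\ref{thm:isog}. We end by showing that geometrically simple counterexamples first appear in dimension~$4$.

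\section{Constructions and computations}\label{sec:cons}

We first build the threefolds of Theorem~\ref{thm:main}(b) and (c). We then compute the Galois action on the N\'eron--Severi group of a surface, and finally we construct companions of Jacobians. All fields have characteristic zero.

\subsection{Construction of the abelian threefolds}\label{sec:threefolds}

Call a finite Galois extension of $K$ \emph{locally cyclic} if all of its decomposition groups are cyclic.

\begin{lem}\label{lem:cyclic}
Let $L/K$ be a locally cyclic multiquadratic extension, possibly trivial. Let $p$ be one of the infinitely many primes that split completely in $L$ and are congruent to $1$ modulo $8D$, where $D$ is the discriminant of $L$ over $\Q$. Then $\sqrt p\notin L$, and $L(\sqrt p)/K$ is locally cyclic.
\end{lem}

\begin{proof}
Since $p$ is unramified in $L$, we have $\sqrt p\notin L$. If $v$ is archimedean or divides $2D$, then $p$ is a square in $K_v$. If $v$ divides $p$, then $v$ splits completely in $L$. Every other place is unramified in $L(\sqrt p)$.
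\end{proof}

\begin{cons}\label{cons:glue}
Let $E_1,E_2,E_3$ be elliptic curves over $K$. Let $H\leqslant E_1[2]\times E_2[2]\times E_3[2]$ be a Galois-stable subgroup whose projection to each factor is nonzero. Put
\[ A:=(E_1\times E_2\times E_3)/H. \]
\end{cons}

We control the polarizations of $A$ by the argument that Frei--Honigs--Voight use for two curves \cite[Lemma 2.1.2]{FHV}.

\begin{lem}\label{lem:degree}
In Construction~\textup{\ref{cons:glue}}, suppose that the $E_i$ are pairwise non-isogenous over $K$.
\begin{enumerate}
\item If $\#H=4$, then every polarization of $A$ has degree divisible by $4$.
\item If $\#H=8$, then $A$ has at most one principal polarization.
\end{enumerate}
\end{lem}

\begin{proof}
A polarization $\lambda$ of $A$ is determined by its pullback to $E_1\times E_2\times E_3$. There are no nonzero homomorphisms between the factors, so the pullback is a product. Its $i$th factor is $n_i$ times the principal polarization of $E_i$, for some $n_i\geqslant1$. Its kernel $\prod_i E_i[n_i]$ contains $H$, so every $n_i$ is even. Both statements now follow from $(n_1n_2n_3)^2=(\#H)^2\deg\lambda$.
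\end{proof}

Write $E^{(d)}$ for the quadratic twist of $E$ by $d\in K^\times$. Its $2$-torsion is canonically identified with that of $E$. Suppose that $E$ and $E'$ are $K$-isogenous and have no complex multiplication over $\Kbar$. Then the geometric homomorphisms $E^{(d)}\to E'^{(d')}$ form a group of rank one, on which $\Gal_K$ acts by the character of $dd'$. So for any field $k\supseteq K$,
\begin{equation}\label{eqn:twists}
E^{(d)}\text{ and }E'^{(d')}\text{ are isogenous over }k \iff dd'\in k^{\times2}.
\end{equation}

\begin{prop}\label{prop:nopp}
Let $E$ be an elliptic curve over $K$ without complex multiplication over $\Kbar$. Let $K(\sqrt{d_1},\sqrt{d_2})$ be a locally cyclic extension of degree $4$, and put $d_3:=d_1d_2$. In Construction~\textup{\ref{cons:glue}}, take
\[ E_i:=E^{(d_i)}\quad\text{and}\quad H:=\{(P,P,P):P\in E[2]\}. \]
Then $A$ has a principal polarization over every $K_v$, but none over $K$.
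\end{prop}

\begin{proof}
There is none over $K$, by \eqref{eqn:twists} and Lemma~\ref{lem:degree}(a).

Let $v$ be a place. One of the $d_i$ is a square in $K_v$, and by symmetry we may suppose it is $d_3$. Over $K_v$ we can then identify $E_1$ with $E_2$ by an isomorphism that is the identity on $E[2]$. The automorphism $(x_1,x_2,x_3)\mapsto(x_1,x_2-x_1,x_3)$ carries $H$ to $\{(P,0,P):P\in E[2]\}$. Hence over $K_v$ we have
\[ A\simeq E_2\times\bigl((E_1\times E_3)/\{(P,P):P\in E[2]\}\bigr). \]
The diagonal is maximal isotropic in $E_1[2]\times E_3[2]$. So twice the product polarization descends to a principal polarization of the second factor \cite[\S23]{Mumford}.
\end{proof}

\subsection{Background on polarizations and Jacobians}

We identify $\NS(A_{\Kbar})$ with the group of symmetric homomorphisms $A_{\Kbar}\to A^\vee_{\Kbar}$. This group does not change under extension of the algebraically closed ground field. Therefore the polarizations of $A_{K_v}$ are the ample classes in $\NS(A_{\Kbar})$ fixed by a decomposition group at $v$.

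We will also use twists. Suppose that $\Gal_K$ acts trivially on $\NS(A_{0,\Kbar})$, and let $A$ be the twist of $A_0$ by a continuous homomorphism $\rho\colon\Gal_K\to\Aut(A_0)$. For $k\supseteq K$, the polarizations of $A_k$ are the polarizations of $A_0$ invariant under $\rho(\Gal_k)$. An element $\sigma\in\Gal_K$ acts on $T_\ell A=T_\ell A_0$ by its original action followed by $\rho(\sigma)$.

The next theorem collects results of Weil \cite{Weil} and Serre \cite{SerreApp}.

\begin{thm}\label{thm:serre}
Let $(A,\lambda)$ be a principally polarized abelian variety over a field $k$.
\begin{enumerate}
\item If $\dim A=2$, then $(A,\lambda)$ is the polarized Jacobian of a curve over $k$ if and only if over $\overline k$ it is not a polarized product of two elliptic curves.
\item Suppose that over $\overline k$ the pair $(A,\lambda)$ is the polarized Jacobian of a curve $C$ of genus at least $2$. If $C$ is hyperelliptic, then $(A,\lambda)$ is a polarized Jacobian over $k$. Otherwise, there is a unique class $\varepsilon(A,\lambda)\in k^\times/k^{\times2}$ such that the quadratic twist of $(A,\lambda)$ by this class is a polarized Jacobian over $k$.
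\end{enumerate}
\end{thm}

We call $\varepsilon(A,\lambda)$ the \emph{Serre class}. When applying (a), we use that an automorphism of a polarized product of two elliptic curves permutes the two factors, since they are the components of a theta divisor.

\subsection{Computation of the Serre class}

We recall the gluing of Howe--Lepr\'evost--Poonen \cite[\S4.1]{HLP}. Let
\[ E_i\colon y^2=x(x^2+a_ix+b_i),\qquad \Delta_i:=a_i^2-4b_i,\qquad Q_i:=(0,0) \]
for $i=1,2,3$. Choose points $P_i\in E_i[2]\smallsetminus\langle Q_i\rangle$ and put
\begin{equation}\label{eqn:ciani}
H:=\bigl\langle (Q_1,Q_2,0),\ (0,Q_2,Q_3),\ (P_1,P_2,P_3)\bigr\rangle .
\end{equation}
Exactly two subgroups arise in this way, and they are exchanged by replacing $P_3$ with $P_3+Q_3$. They correspond Galois-equivariantly to the two square roots $R$ of $\Delta_1\Delta_2\Delta_3$.

Suppose that $R\in K$. Since $H$ is maximal isotropic, twice the product polarization descends to a principal polarization $\lambda$ of $A=(E_1\times E_2\times E_3)/H$. The \emph{twisting factor} is
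\begin{equation}\label{eqn:T}
T:=R\left(\frac{a_1^2}{\Delta_1}+\frac{a_2^2}{\Delta_2}+\frac{a_3^2}{\Delta_3}-1\right)-2a_1a_2a_3 .
\end{equation}
If $T\neq0$, then over $K(\sqrt T)$ the pair $(A,\lambda)$ is the polarized Jacobian of a smooth plane quartic \cite[Proposition 15]{HLP}.

Twisting each $E_i$ by $d_i$ replaces $(a_i,b_i)$ with $(d_ia_i,d_i^2b_i)$, and it multiplies $R$ and $T$ by $d_1d_2d_3$. In particular, twisting all three curves by $T$ makes the twisting factor a square. Therefore
\begin{equation}\label{eqn:epsT}
\varepsilon(A,\lambda)=T\quad\text{in }K^\times/K^{\times2}\text{ whenever }T\neq0.
\end{equation}

Now let $a\in K\smallsetminus\{\pm2\}$, and consider
\[ E\colon y^2=x(x^2+ax+1),\qquad E'\colon y^2=x(x^2-2ax+a^2-4). \]
The standard $2$-isogeny $\phi\colon E\to E'$ kills $(0,0)$ and sends the other two points of order $2$ to $(0,0)$. For the triple $(E,E,E')$ we have $\Delta_1=\Delta_2=a^2-4$ and $\Delta_3=16$. So $R=\pm4(a^2-4)$, and \eqref{eqn:T} gives the twisting factors
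\begin{equation}\label{eqn:Tpm}
T_\pm=\pm\bigl(8a^2+(a^2-4)^2\bigr)+4a^3=4a^3\pm(a^4+16).
\end{equation}
Let $H_+$ and $H_-$ be the corresponding subgroups. We will move one to the other by a unipotent automorphism built from $\phi$. Howe \cite{HoweQuartic} used automorphisms of this kind to find distinct curves with isomorphic Jacobians.

\begin{prop}\label{prop:nojac}
Suppose that $E$ has no complex multiplication over $\Kbar$ and that $\delta:=T_+T_-$ is not a square in $K$. Choose $p$ such that $K(\sqrt\delta,\sqrt p)$ is a locally cyclic extension of degree $4$, and put
\[ E_1:=E^{(pT_-)},\qquad E_2:=E^{(pT_+)},\qquad E_3:=E'^{(T_+)}. \]
Then $(E_1\times E_2\times E_3)/H_+$ is a Jacobian over every $K_v$, but not over $K$.
\end{prop}

\begin{proof}
Put $A_\pm:=(E_1\times E_2\times E_3)/H_\pm$, with principal polarization $\lambda_\pm$. The product of the three twisting parameters is $T_-$ modulo squares. So \eqref{eqn:epsT} gives
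\[ \varepsilon(A_+,\lambda_+)=\delta\quad\text{and}\quad\varepsilon(A_-,\lambda_-)=1. \]
In particular $A_-$ is a Jacobian over $K$. By \eqref{eqn:twists}, the pairs $(E_1,E_2)$, $(E_2,E_3)$ and $(E_1,E_3)$ become isogenous exactly when $\delta$, $p$ and $p\delta$, respectively, become squares.

Over $K$, Lemma~\ref{lem:degree}(b) therefore shows that $\lambda_+$ is the only principal polarization of $A_+$. Its Serre class is nontrivial, so $A_+$ is not a Jacobian.

Now let $v$ be a place. If $\delta$ is a square in $K_v$, then $(A_+,\lambda_+)$ is a polarized Jacobian over $K_v$. Otherwise $p$ or $p\delta$ is a square in $K_v$. Then for $i=2$ or $i=1$, the isogeny $\phi$ gives an isogeny $\phi\colon E_i\to E_3$ over $K_v$ with $\phi(Q_i)=0$ and $\phi(P_i)=Q_3$. The automorphism
\[ (x_1,x_2,x_3)\mapsto(x_1,x_2,x_3+\phi(x_i)) \]
fixes the first two generators in \eqref{eqn:ciani} and sends the third to $(P_1,P_2,P_3+Q_3)$. It therefore carries $H_+$ to $H_-$. So over $K_v$ the variety $A_+$ is isomorphic to the Jacobian $A_-$.
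\end{proof}

\begin{exm}\label{exm:337}
Take $K=\Q$ and $a=1$, so that $E\colon y^2=x^3+x^2+x$ and $E'\colon y^2=x^3-2x^2-3x$. Then $j(E)=2048/3$, $T_+=21$ and $T_-=-13$. The prime $p=337$ is a square in $\R$, $\Q_2$, $\Q_3$, $\Q_7$ and $\Q_{13}$, and $\delta=-273$ is a square in $\Q_{337}$. Hence
\[ \bigl(E^{(-13\cdot337)}\times E^{(21\cdot337)}\times E'^{(21)}\bigr)/H_+ \]
is the Jacobian of a plane quartic over every completion of $\Q$, but it is not a Jacobian over $\Q$.
\end{exm}

\subsection{Computation of the Galois action on the N\'eron--Severi group}

For surfaces, we show that a single Frobenius element usually fixes no more classes than the whole Galois group does.

\begin{lem}\label{lem:euclid}
Let $G$ be a finite group of linear isometries of a Euclidean space $W$. Suppose that $\dim W\leqslant2$, or that $\dim W=3$ and $G$ contains an element of determinant $-1$. Then $W^\sigma=W^G$ for some $\sigma\in G$.
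\end{lem}

\begin{proof}
We may assume that $G$ is not cyclic. Then $G$ contains a rotation $h\neq1$. If $\dim W=2$, then $W^h=0$ and we take $\sigma=h$.

Let $\dim W=3$. An element of determinant $-1$ is either a reflection or has no nonzero fixed vector, and in the second case we take it as $\sigma$. So suppose that every element of $G$ of determinant $-1$ is a reflection. If $r$ is one of them, then $rh$ is another. The two mirrors meet in a line, which is fixed by $h=r\cdot rh$ and so is the axis of $h$. Thus the axis of $h$ is fixed by every element of determinant $-1$. These elements generate $G$, so $W^h=W^G$.
\end{proof}

\begin{prop}\label{prop:positive}
Let $A$ be an abelian variety over $K$. Suppose that $\NS(A_{\Kbar})$ has rank at most $3$, or that $A$ is a surface which is not geometrically isogenous to the square of an elliptic curve whose field of complex multiplication embeds in $K$. Then there is a set of places $v$ of positive density such that every polarization of $A_{K_v}$ is defined over $K$.
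\end{prop}

\begin{proof}
Let $G$ be the finite image of $\Gal_K$ acting on $V:=\NS(A_{\Kbar})\otimes\R$. Fix a polarization $\lambda_0$ of $A$ over $K$. Choose a $G$-invariant inner product on $V$, and let $W$ be the orthogonal complement of $\lambda_0$. We claim that Lemma~\ref{lem:euclid} applies.

This is clear if $\dim V\leqslant3$. Otherwise $A$ is a surface and $\dim V=4$. Then $A_{\Kbar}$ is isogenous to the square of an elliptic curve with complex multiplication by a field $M$. The center $M$ of $\End(A_{\Kbar})\otimes\Q$ acts on the tangent space by scalars, which gives a Galois-equivariant embedding $M\hookrightarrow\Kbar$. As $M$ does not embed in $K$, some $\tau\in\Gal_K$ acts nontrivially on $M$.

Identify $\End(A_{\Kbar})\otimes\R$ with $\mathrm M_2(\C)$ so that the Rosati involution of $\lambda_0$ is the conjugate transpose. Then $V$ is the space of Hermitian matrices. The element $\tau$ acts by an antilinear algebra automorphism commuting with the involution, so by $X\mapsto u\overline Xu^{-1}$ for some $u\in\mathrm U(2)$. The map $X\mapsto\overline X$ has determinant $-1$ on $V$, and $\mathrm U(2)$ is connected. So $\tau$ has determinant $-1$ on $V$, and hence on $W$. This proves the claim.

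We obtain $\sigma\in G$ with $V^\sigma=V^G$. By the Chebotarev density theorem, the places whose decomposition group in $G$ is conjugate to $\langle\sigma\rangle$ have positive density. They have the required property.
\end{proof}

\subsection{Construction of companions}

In large dimension, we cut a Jacobian into two pieces and glue them together in a different way. For this we need Jacobians with few endomorphisms.

\begin{lem}\label{lem:pencil}
Let $S$ be a smooth, projective, geometrically connected surface over $K$, and let $\calL$ be a very ample line bundle on $S$. Then there is a smooth curve $C\in|\calL|$ over $K$ with the following properties. The map $\Pic^0_S\to\Jac C$ is injective, and its cokernel $P$ is either zero or satisfies $\End(P)=\Z$ and $\Hom(P,\Pic^0_S)=0$.
\end{lem}

\begin{proof}
Injectivity holds for every smooth member, by the Lefschetz hyperplane theorem. Choose a Lefschetz pencil in $|\calL|$ over $K$. The first $\ell$-adic cohomology of its generic fiber is the direct sum of $H^1(S_{\Kbar},\Q_\ell)$ and the vanishing cohomology, which has even dimension. Geometric monodromy acts trivially on the first summand. It acts absolutely irreducibly on the second, if that summand is nonzero \cite[Corollaire 5.5]{Deligne}.

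By Hilbert irreducibility for $\ell$-adic Lie extensions \cite[\S10.6]{SerreMW}, some smooth fiber over $K$ has the same $\ell$-adic Galois image as the generic fiber. The assertions about $P$ follow by considering Tate modules.
\end{proof}

\begin{prop}\label{prop:companion}
For every sufficiently large $g$, there are a curve $C$ of genus $g$ and an abelian variety $A$, both over $K$, such that $A_{K_v}\simeq(\Jac C)_{K_v}$ for every $v$ and $A$ has no principal polarization.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:cyclic}, there is a locally cyclic extension of $K$ with group $(\Z/2\Z)^3$. Let $E$ be an elliptic curve without complex multiplication over $\Kbar$. Let $B$ be the product of the twists $E_\chi$ of $E$ by the eight characters $\chi$ of this group, and identify $B$ with $B^\vee$. Then $\End(B)=\Z^8$. On the other hand, decomposition groups have order at most $2$. So each $B_{K_v}$ is the fourth power of an abelian surface, and $\SL_4(\Z)$ acts on it.

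\emph{The curve.} Choose a smooth complete intersection surface in $B$ through the origin, and let $S$ be its blowup at the origin. Then $\Pic^0_S=B$. Let $e$ be the exceptional curve and $h$ the pullback of a very ample class. Applying Lemma~\ref{lem:pencil} to $5h-e$, we get a curve $C_0$, say of genus $g_0$. It has a rational point because $C_0\cdot e=1$. Each projection $C_0\to E_\chi$ has degree divisible by $5$, because $e$ is contracted in $B$.

Next, for $n>2g_0$ choose a line bundle $\mathcal M$ of degree $n$ on $C_0$. Apply Lemma~\ref{lem:pencil} to $\mathcal M\boxtimes\calO(2)$ on $C_0\times\PP^1$. We obtain a double cover $C$ of $C_0$ of genus $n+2g_0-1$, so every genus $g\geqslant4g_0$ occurs. Let $(J,\lambda)$ be the polarized Jacobian of $C$. By construction $B\subseteq J$, and $\End(J)\otimes\Q$ is a product of copies of $\Q$.

\emph{The companion.} Let $P$ be the complement of $B$ in $J$. Let $\lambda_B$ and $\lambda_P$ be the restrictions of $\lambda$, and put $N:=B\cap P$. Since $\lambda$ is principal, we have $N=\ker\lambda_B=\ker\lambda_P$ \cite[\S12.1]{BL}. The restriction of $\lambda$ to $E_\chi$ is multiplication by the degree of $C\to E_\chi$. So the exponent $m$ of $N$ is divisible by $5$. Choose $x\in\Z$ with $x^4\equiv1\pmod m$ and $x\equiv2\pmod5$. We have
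\[ J=(B\times P)/\{(z,-z):z\in N\},\qquad\text{and we put}\qquad A:=(B\times P)/\{(xz,-z):z\in N\}. \]
The scalar matrix $x$ lies in $\SL_4(\Z/m\Z)$, so it lifts to some $\gamma\in\SL_4(\Z)$. For each $v$, the automorphism $\gamma\times1$ of $(B\times P)_{K_v}$ induces an isomorphism $J_{K_v}\simeq A_{K_v}$.

Suppose that $\mu$ is a principal polarization of $A$. The varieties $B$ and $P$ embed in $A$, and they are complementary because $\Hom(B,P)=0$. Hence the restrictions $\mu_B$ and $\mu_P$ both have kernel $N$. It follows that $\mu_B\times\mu_P=(\lambda_B\times\lambda_P)\circ u$ for an automorphism $u$ of $B\times P$ with positive real eigenvalues. The endomorphism algebra is a product of copies of $\Q$, so $u=1$.

Both subgroups displayed above are therefore isotropic for the product of the commutator pairings $e_B$ and $e_P$ of $\lambda_B$ and $\lambda_P$. This means that $e_Be_P=1=e_B^{x^2}e_P$ on $N\times N$. As $e_B$ is nondegenerate, we get $x^2\equiv1\pmod m$. This contradicts $x\equiv2\pmod5$.
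\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
For (a), a set of density one contains a place $v$ as in Proposition~\ref{prop:positive}. Any principal polarization $\lambda$ of $A_{K_v}$ is then defined over $K$. If $\lambda$ is the canonical polarization of a Jacobian over $K_v$, then $(A,\lambda)$ is not geometrically a polarized product. So $A$ is a Jacobian by Theorem~\ref{thm:serre}(a).

For (b) and (c), recall that an elliptic curve with non-integral $j$-invariant has no complex multiplication. Moreover, for curves defined over $\Q$, the finite set of primes at which $j$ is non-integral depends only on the geometric isogeny class. We let $q$ run over the odd primes unramified in $K$, and in each case we use a curve whose $j$-invariant is non-integral at $q$. This will give infinitely many geometric isogeny classes.

For (b), apply Proposition~\ref{prop:nopp} to $E\colon y^2=x(x-1)(x-q)$, using an extension provided by Lemma~\ref{lem:cyclic}. This settles the case $g=3$. For $g>3$, take $A\times F^{g-3}$, where $F$ is an elliptic curve with $j(F)=1728$. Since $\Hom(A,F)=0$, a principal polarization of this product would restrict to one of $A$.

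For (c), take $a=q-2$. Then $j(E)=256(a^2-3)^3/(a^2-4)$ is non-integral at $q$. By \eqref{eqn:Tpm} we have $T_+\equiv16q\pmod{q^2}$ and $T_-\equiv-64\pmod q$. So $\delta$ has valuation $1$ at the places above $q$, and it is not a square in $K$. Lemma~\ref{lem:cyclic} provides $p$, and Proposition~\ref{prop:nojac} applies.

Part (d) is Proposition~\ref{prop:companion}.
\end{proof}

\section{Further analysis and discussion}\label{sec:further}

We now compare our threefolds with their duals, and then examine how far Theorem~\ref{thm:main}(a) extends.

\subsection{Rational torsion on the dual}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:torsion}}]
Take the threefolds in the proof of Theorem~\ref{thm:main}(b), for which $\Gal_K$ acts trivially on $E[2]$. The local principal polarizations give $A_{K_v}\simeq A_{K_v}^\vee$. By the construction and the Weil pairing, $T_2A=\Lambda\otimes T_2E$ and $T_2A^\vee\simeq\Lambda^*\otimes T_2E$, where
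\[ \Lambda=\Z^3+\Z\bigl(\tfrac12,\tfrac12,\tfrac12\bigr),\qquad \Lambda^*=\{x\in\Z^3:x_1+x_2+x_3\text{ is even}\}. \]
On these lattices $\Gal_K$ acts through the full group of diagonal sign matrices of determinant $1$.

If $\Gamma$ is either lattice, the class of $x$ in $\Gamma/2\Gamma$ is invariant exactly when $(0,x_2,x_3)$, $(x_1,0,x_3)$ and $(x_1,x_2,0)$ all lie in $\Gamma$. For $\Gamma=\Lambda$ the invariants are $\Z^3/2\Lambda$, of order $4$. For $\Gamma=\Lambda^*$ they are $2\Z^3/2\Lambda^*$, of order $2$. Since $A[2]\simeq(\Lambda/2\Lambda)^2$ and $A^\vee[2]\simeq(\Lambda^*/2\Lambda^*)^2$, the result follows.
\end{proof}

\subsection{Surfaces with complex multiplication}

Lemma~\ref{lem:euclid} is false for a noncyclic group of rotations of $\R^3$. We realize the smallest such group by twisting with the quaternion group $Q_8$.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:cm}}]
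Let $\calH$ be the Hurwitz order in the rational quaternions, and put $\langle x,y\rangle:=\operatorname{Re}(x\overline y)$. This form has Gram determinant $1/4$ on $\calH$. The elements of even norm form a two-sided ideal $\mathfrak P$ with $\mathfrak P^2=2\calH$, and they have integral real part.

\emph{The surface.} Since $2\ell$ is a sum of three squares, there is $\alpha\in\calH$ with $\alpha^2=-2\ell$. Right multiplication by $\alpha$ makes $\calH$ a projective module of rank $2$ over the maximal order $\calO:=\Z[\sqrt{-2\ell}]$. Embed $K$ in $\C$. Choose an elliptic curve $E$ over $K$ with $\End(E)=\calO$ and $E(\C)\simeq\C/\calO$, and let $A_0:=\calH\otimes_\calO E$. Then $A_0(\C)=(\calH\otimes\R)/\calH$, with complex structure $I(x)=x\alpha/\sqrt{2\ell}$. The group $\Gal_K$ acts trivially on $\NS(A_{0,\Kbar})$, and $Q_8=\langle i,j\rangle$ acts on $A_0$ by left multiplication.

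Choose primes $p\equiv1\pmod8$ and $q\equiv1\pmod{8p}$ that are unramified in $K$ and above which $E$ has good reduction. By Lemma~\ref{lem:cyclic}, the extension $\Q(\sqrt p,\sqrt q)/\Q$ is locally cyclic. The quaternion algebras $(p,q)$, $(p,-1)$ and $(q,-1)$ over $\Q$ are split. So by Witt's criterion \cite{Witt}, this extension embeds in a $Q_8$-extension of $\Q$.

Let $\rho\colon\Gal_K\to Q_8$ be the resulting homomorphism, and let $A$ be the twist of $A_0$ by $\rho$. The image under $\rho$ of each decomposition group lies in $\langle i\rangle$, $\langle j\rangle$ or $\langle ij\rangle$. The images of the inertia groups above $p$ and $q$ generate $Q_8/\{\pm1\}$, and hence $Q_8$.

\emph{Local polarizations.} We claim that there are positive integers $c,u$ with $\ell c^2-2u^2=1$. Let $(x,y)$ be the least positive solution of $x^2-2\ell y^2=1$. Then $x$ is odd and $y$ is even. So $(x+1)/2=mc^2$ and $(x-1)/2=nu^2$ with $mn=2\ell$, and $mc^2-nu^2=1$. Minimality excludes $m=1$. The cases $m=2$ and $m=2\ell$ are excluded because $2$ and $-1$ are not squares modulo $\ell$. This proves the claim.

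Put
\[ \Phi(x):=cx\alpha+2uix\quad\text{and}\quad\psi(x,y):=\langle\Phi(x),y\rangle. \]
The map $\Phi$ is skew-adjoint, and it commutes with $I$ and with left multiplication by $i$. Since $\Phi(\calH)\subseteq\mathfrak P$, the form $\psi$ is integral on $\calH$. Also
\[ \psi(x,Ix)\geqslant(c\sqrt{2\ell}-2u)\langle x,x\rangle>0\quad\text{for }x\neq0. \]
The four eigenvalues of $\Phi$ are $\pm\sqrt{-1}\,(c\sqrt{2\ell}\pm2u)$, so $\det\Phi=(2\ell c^2-4u^2)^2=4$. Hence $\psi$ is unimodular, and it defines a principal polarization of $A_0$ invariant under $i$.

Suppose that this polarized surface is geometrically a product. The automorphism $i$ cannot preserve the factors, since $\Q(\sqrt{-2\ell})$ does not contain $\sqrt{-1}$. So it exchanges them, and $\calH=N\oplus iN$ for some $\calO$-submodule $N$. For $x\in N$ we have $(1+i)x\alpha\in\mathfrak P^2=2\calH$, and so $x\alpha/2\in N$. This is impossible because $\alpha/2$ is not integral over $\Z$.

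The same argument applies with $j$ or $ij$ in place of $i$. By Theorem~\ref{thm:serre}(a), every $A_{K_v}$ is a Jacobian.

\emph{The global obstruction.} Let $A'$ be $K$-isogenous to $A$, and let $\lambda'$ be a polarization of $A'$. Its Riemann form is a $Q_8$-invariant alternating form on $\calH\otimes\Q$, so it equals $\langle x\beta,y\rangle$ for a pure quaternion $\beta$. Compatibility with $I$ forces $\beta=r\alpha$ with $r\in\Q^\times$.

The inertia groups above $p$ and $q$ act trivially on $T_\ell E$, so the lattice $T_\ell A'\subset\calH\otimes\Q_\ell$ is stable under $Q_8$. It is therefore a fractional left ideal of $\calH\otimes\Z_\ell\simeq\mathrm M_2(\Z_\ell)$, and it has a generator $\gamma$. Computing the Gram determinant of the Riemann form on this lattice gives
\[ \ord_\ell(\deg\lambda')=\ord_\ell\bigl(r^4\nrd(\gamma)^4\nrd(\alpha)^2\bigr)\equiv2\pmod4. \]
In particular $\ell^2$ divides $\deg\lambda'$.
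\end{proof}

\subsection{Isogeny classes}

The global obstruction in the next proof is due to Howe \cite{HoweIsog}. To make it vanish locally, we take the twisting field inside the $3$-division field of the elliptic curve.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:isog}}]
The geometric monodromy of the Legendre family $y^2=x(x-1)(x-t)$ on $3$-torsion is $\SL_2(\F_3)$. By Hilbert irreducibility, there is a nonzero $t\in32\Z$ such that, for the corresponding curve $E$, the image of $\Gal_K$ in $\Aut(E[3])=\GL_2(\F_3)$ contains $\SL_2(\F_3)$. The invariant $j(E)$ is non-integral at $2$, so $E$ has no complex multiplication.

Let $\Lambda$ be the root lattice of type $\mathrm A_2$, with Weyl group $S_3$. Let $A$ be the twist of $\Lambda\otimes E$ by
\[ \rho\colon\Gal_K\to\GL_2(\F_3)\to\GL_2(\F_3)/Q_8\simeq S_3. \]

\emph{The global obstruction.} The kernel of $\rho$ acts on $E[3]$ through $Q_8$, hence absolutely irreducibly. By Nakayama's lemma its image spans $\End(T_3E)$ over $\Z_3$. So for any $A'$ isogenous to $A$ over $K$, we have $T_3A'=\Lambda'\otimes T_3E$ for some lattice $\Lambda'\subset\Lambda\otimes\Q_3$.

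A polarization $\lambda'$ of $A'$ corresponds to a symmetric form $b$ on $\Lambda\otimes\Q$ invariant under a rotation of order $3$. Such a form is a multiple of the root lattice form, so its determinant on $\Lambda'$ lies in $3\,\Q_3^{\times2}$. Therefore $\ord_3(\deg\lambda')=2\ord_3(\det b|_{\Lambda'})\neq0$.

\emph{Local isogenies.} Let $D\leqslant\GL_2(\F_3)$ be the image of a decomposition group at $v$. We claim that $D$ does not contain $\SL_2(\F_3)$. This is clear if $v$ is archimedean. If $v\mid2$, then $E$ is a quadratic twist of a Tate curve, so $D$ fixes a line. If $v$ has odd residue characteristic and $D\supseteq\SL_2(\F_3)$, then wild inertia maps to a normal subgroup of odd order, which must be trivial. Then $D$ has cyclic commutator subgroup, whereas that of $\SL_2(\F_3)$ is $Q_8$. This proves the claim. It follows that either $3\nmid\#D$ or $D$ fixes a line.

If $3\nmid\#D$, then $A_{K_v}$ is isogenous to $E\times E^{(d)}$ for some $d\in K_v^\times$. Glue these two curves along the graph of a nontrivial automorphism of the constant group $E[2]$. This automorphism is not induced by a geometric automorphism of $E$, so the quotient is a Jacobian over $K_v$ \cite[Proposition 3]{HLP}.

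Suppose instead that $D$ fixes a line. The root lattice form gives a polarization of $A$ with kernel $(\Lambda^*/\Lambda)\otimes E[3]\simeq E[3]$. The line is maximal isotropic in this kernel, so the quotient of $A_{K_v}$ by it is principally polarized. A rotation of order $3$ acts trivially on $\Lambda^*/\Lambda$, so it induces a geometric automorphism of order $3$ of the polarized quotient. A polarized product of two elliptic curves without complex multiplication has no such automorphism. By Theorem~\ref{thm:serre}(a), the quotient is a Jacobian. This settles the case $g=2$.

For $g>2$, take $A\times F^{g-2}$, where $F$ is an elliptic curve with a rational point of order $3$. The modules $A[3]$ and $F[3]$ have no common composition factor. So every Galois-stable lattice in $V_3A\oplus V_3F^{g-2}$ is the sum of its intersections with the two summands. These are orthogonal for every polarization, and the obstruction at $3$ persists.
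\end{proof}

\subsection{Final remarks}

None of the counterexamples above is geometrically simple. Simple ones exist, but only from dimension $4$ on.

\begin{prop}
The Hasse principle for principal polarizations holds for geometrically simple abelian varieties of dimension at most $3$ over every number field. It fails for a geometrically simple abelian fourfold over some number field.
\end{prop}

\begin{proof}
By the Albert classification, a geometrically simple abelian variety of dimension at most $3$ has geometric Picard number at most $3$. So Proposition~\ref{prop:positive} gives the first statement.

For the second, let $F:=\Q(\sqrt2,\sqrt7)$, with Galois group $G$ and different $\mathfrak d$. The ideal $\mathfrak c:=\sqrt2\,\calO_F$ has no rational generator. It does have a totally positive generator in each quadratic subfield, namely
\begin{equation}\label{eqn:gens}
2+\sqrt2,\qquad3+\sqrt7,\qquad4+\sqrt{14},
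\end{equation}
since the square of each of these is twice a unit.

Let $Y$ be the complex Hilbert modular variety of full level $3$ attached to the lattice $\calO_F\oplus(\mathfrak{cd})^{-1}$. The geometric generic fiber of its universal family has endomorphism ring $\calO_F$. Its N\'eron--Severi group consists of the forms $\Tr(c(xy'-x'y))$ with $c\in\mathfrak c$, and the principal polarizations correspond to the totally positive generators of $\mathfrak c$.

The group $G$ preserves the lattice and permutes the four upper half-planes. So it acts faithfully on $Y$, and compatibly on the universal family. The generic fiber therefore descends to $\C(Y)^G$, where Galois acts on its N\'eron--Severi group $\mathfrak c$ with image $G$. The same holds over a sufficiently large finitely generated subfield. By \cite[\S1]{Noot}, there is a specialization $A$ over a number field $K_0$ with the same $\ell$-adic Galois image and the same geometric endomorphism ring. Then $A$ is geometrically simple, and the Galois action on $\NS(A_{\overline{K}_0})\simeq\mathfrak c$ cuts out a $G$-extension $L/K_0$.

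Fix a quadratic subextension $K_0(\sqrt d)$ of $L$. Choose $d'\in K_0$ close to $d$ at all places ramified in $L$, and of odd valuation at some other finite place. Then $K:=K_0(\sqrt{d'})$ is not contained in $L$, and $LK/K$ is locally cyclic. By \eqref{eqn:gens}, the variety $A_K$ has a principal polarization over every completion. It has none over $K$, because $\mathfrak c$ has no rational generator.
\end{proof}

Three questions are left open. First, Theorem~\ref{thm:main} does not decide the Hasse principle for Jacobians in the finitely many dimensions $4\leqslant g<4g_0$, with $g_0$ as in the proof of Proposition~\ref{prop:companion}. Second, when $K$ contains an imaginary quadratic field, Proposition~\ref{prop:positive} confines the possible counterexamples among surfaces to finitely many geometric isogeny classes, but we have not determined for which $K$ they exist. Third, we do not know a geometrically simple counterexample defined over $\Q$.

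\end{document}
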